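\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{2}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\title{Frustrated quantum spin chains: a variational proof of chiral long-range order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the quantum XXZ chain with competing nearest and next-to-nearest neighbor interactions, in the range where its classical ground states are helices. We prove that all periodic ground states have chiral long-range order in two regimes: for large spin, throughout the helimagnetic easy-plane range, and for every spin $S\ge1$, in an open set of parameters which accumulates at the helimagnet/ferromagnet transition point. The second result extends to $S=1/2$ once an arbitrarily weak ferromagnetic coupling of longer range is added.
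\end{abstract}

\section{Introduction}

In a frustrated magnetic chain the competition between nearest-neighbor (NN) and next-nearest-neighbor (NNN) interactions can wind the spins into a helix, which turns either clockwise or counter-clockwise. In one dimension quantum fluctuations are expected to destroy the helical order even at zero temperature. The sense of rotation, or \emph{chirality}, is a discrete variable and may survive them. Whether it does is a basic question in the theory of these chains, and it is tied to the electric polarization of multiferroic cuprates \cite{FSO}. In this paper we prove that it does in two regimes.

Let $s_x$ be the spin-$S$ operator at the site $x\in\Z$ divided by $S$, and write $(u,v)_\Delta=u^\perp\cdot v^\perp+\Delta u^zv^z$. The formal Hamiltonian of the chain is
\begin{equation}\label{model}
H=-J\sum_x(s_x,s_{x+1})_{\Delta_1}+\sum_x(s_x,s_{x+2})_{\Delta_2}-B\sum_xs_x^z ,
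\end{equation}
and the chirality of a bond is $\kappa_x=(s_x\times s_{x+1})^z$. For $0<|J|<4$ and easy-plane anisotropy the classical ground states are helices of pitch $\pm Q$, where $\cos Q=J/4$. The energy of a transition between the two chiralities was computed for planar spins, close to the helimagnet/ferromagnet transition point $J=4$, by Cicalese and Solombrino \cite{CS}. They reduced the problem to a discrete Modica--Mortola functional, and they presented their analysis as preparatory to that of the quantum chain. Later variational work has dealt with other classical models (see \cite{CRS,CFO,CRegS}).

For the quantum chain, chiral order was predicted by Nersesyan, Gogolin and Essler \cite{NGE} for $S=1/2$, by Kolezhuk \cite{K} for large $S$, and by Kolezhuk and Vekua \cite{KV} for the isotropic chain in a field. There is extensive numerical evidence (see \cite{KKH,HKK,FSO,Luo}). Exact chiral ground states were found by Batista \cite{Ba} for $B=0$ on the curve
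\begin{equation}\label{curve}
(J,\Delta_1,\Delta_2)=(4\cos Q,\ \cos Q,\ \cos2Q)
\end{equation}
(see also \cite{BS,PSCP}). They are product states, and they are degenerate with states having no chirality. We know of no proof of chiral order for \eqref{model} away from this curve.

The usual tools do not seem to apply. Chessboard estimates \cite{FL,BCS} need reflection positivity, which the NNN term spoils. Quantum Pirogov--Sinai theory \cite{BKU,DFF} needs a gapped classical reference model, while here the continuous symmetry produces spin waves of arbitrarily low energy. The method of Yin and Lucas \cite{YL} allows gapless systems, but needs a macroscopic energy barrier, which a chain does not have.

Our main result is Theorem \ref{main}. It gives conditions under which every periodic ground state $\omega$ satisfies
\begin{equation}\label{intro:lro}
\inf_{|x-y|\ge2}\omega(\kappa_x\kappa_y)>0,
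\end{equation}
with a correlation uniformly close to its classical value. For the standard model $\Delta_1=\Delta_2=\Delta$ it covers the following cases:
\begin{itemize}
\item[(a)] any $0<|J|<4$, any $-\frac12<\Delta<1$ and any field below saturation, including $B=0$, provided $S$ is large enough;
\item[(b)] the isotropic chain $\Delta=1$ with $0<|J|<4$, $J\ne-2$, in any nonzero field below saturation, provided $S$ is large enough;
\item[(c)] every $S\ge1$, for $J=-2$, $B=0$ and $\Delta$ slightly larger than $-\frac12$.
\end{itemize}
Case (c) is one instance of a more general statement. For every $S\ge1$, an open chiral region is attached to each point of the curve \eqref{curve} with $Q\in(0,\pi)\setminus\{\pi/2\}$ and $Q/\pi$ rational. These points accumulate at the transition point $J=4$. For $S=1/2$ statement (c) is false, since the chain then has dimerized ground states \cite{MG,PSCP}. It becomes true after adding a ferromagnetic third-neighbor coupling of any positive strength.

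The proof is variational. The difficulty is that the zero-point energy is extensive and unknown, whereas a single transition, of bounded energy, is enough to spoil \eqref{intro:lro}. As in \cite{CS} we therefore subtract the exact bulk energy, and we then face two problems:
\begin{itemize}
\item[(i)] show that the renormalized energy controls a discrete Modica--Mortola energy of the chirality in any \emph{given} window;
\item[(ii)] show that it also controls a transition whose position is \emph{not} known, and which may be spread over the whole chain.
\end{itemize}
We solve (i) by gluing a chain to its mirror image, which shows that a free end gains much less energy than a transition costs. We solve (ii) in Proposition \ref{search}, which locates the transition by bisection, through approximate measurements of averages of the chirality. A measurement on $\ell$ sites costs an energy of order $1/\ell$, and this is summable over dyadic scales. Each single step combines the IMS localization formula \cite{Si} with the double commutator bound for averaged observables used in \cite{HL,KT}.

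Proposition \ref{search} uses neither a spectral gap nor any positivity property, and it may be useful for other discrete symmetries. We do not study the spectral gap or the decay of the spin correlations, and the prediction of \cite{NGE} for $S=1/2$ with NN and NNN couplings only remains open.

\section{Notation and Preliminaries}

We write $u=(u^\perp,u^z)\in\R^2\times\R$ and $u\wedge v=\det(u^\perp,v^\perp)$, so that $\kappa_x=s_x\wedge s_{x+1}$. The unit sphere of $\R^3$ is $\Sp$. States may be mixed, and for a unit vector $\psi$ we set $\psi(O)=\langle\psi,O\psi\rangle$. We often use that, if $O,O'\ge0$ act on a fixed finite-dimensional space and $\ker O'\subset\ker O$, then $O\le C\|O\|O'$ with $C$ depending only on $O'$.

The space $\C^{2S+1}$ of a site is the symmetric subspace of $2S$ qubits, and $s_x$ is the mean of their Pauli vectors. We have $|s_x|^2=1+1/S$. For $x\ne y$, the operator $1-s_x\cdot s_y\ge0$ is twice the mean of $1-T$ over the exchanges $T$ of a qubit at $x$ with a qubit at $y$. The coherent states $|u\rangle$, $u\in\Sp$, satisfy (see \cite{L})
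\begin{equation}\label{coherent}
\langle u|s|u\rangle=u,\qquad\int|u\rangle\langle u|\,d\nu=1,\qquad\int u\,|u\rangle\langle u|\,d\nu=\frac{S}{S+1}\,s,
\end{equation}
where $\nu$ is the uniform measure of mass $2S+1$. The group $O(2)$ acts on $u^\perp$. Rotations are implemented by unitary operators and reflections by antiunitary ones, one of which is complex conjugation in the $s^z$ basis.

Given $Q\in(0,\pi)$, a \emph{helix} of chirality $\pm$ is a sequence $u_x\in\Sp$ with constant \emph{height} $u_x^z$, such that $u_{x+1}^\perp$ is $u_x^\perp$ rotated by $\pm Q$. The product $\bigotimes_x|u_x\rangle$ is a \emph{helical state}. On an interval of sites, $V_\pm$ denotes the span of the helical states of chirality $\pm$. If $\tilde s_x$ is $s_x$ rotated by $-Qx$, then $V_+$ is the subspace on which $\sum_x\tilde s_x$ has maximal total spin.

We recall two standard facts, in the form in which we need them.

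\begin{lemma}\label{classical}
Let $P$ be a fixed self-adjoint noncommutative polynomial in the components of $m_1,\dots,m_p$, which is nonnegative when the $m_a$ are vectors of the closed unit ball. Let $m_a$ be the means of $s_x$ over disjoint sets, each having at least $K$ sites. Then $P\ge-o(1)$ as $SK\to\infty$. If the sets are single sites, nonnegativity on $(\Sp)^p$ suffices.
\end{lemma}

\begin{proof}
Take a sequence of such systems with $SK\to\infty$. Consider the $C^*$-algebra of bounded sequences of operators, modulo those tending to zero in norm. The commutators of the components are $O(1/SK)$, and $|m_a|^2\le1+1/(SK)$, with equality for single sites. Hence in the quotient the components commute, and their joint spectrum lies in the product of the balls, or of the spheres. The image of $P$ is thus nonnegative, which means that the negative part of $P$ tends to zero in norm.
\end{proof}

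For $\delta>0$ let $\chi_\delta(y)=\delta^{-1/2}\cos(\pi y/2\delta)$ if $|y|\le\delta$, and $\chi_\delta(y)=0$ otherwise. The operators $\chi_\delta(y-X)$ describe a measurement of $X$ with reading $y$ and error at most $\delta$.

\begin{lemma}\label{ims}
For self-adjoint matrices $X,H$ we have $\int_\R\chi_\delta(y-X)^2dy=1$ and
\[
\int_\R\chi_\delta(y-X)\,H\,\chi_\delta(y-X)\,dy\le H+\frac{\pi^2}{8\delta^2}\,\|[X,[X,H]]\|.
\]
\end{lemma}

\begin{proof}
The first claim follows from $\int\chi_\delta^2=1$. By Plancherel's theorem the second integral equals $\int|\hat\chi_\delta(\xi)|^2e^{i\xi X}He^{-i\xi X}d\xi$. Here $|\hat\chi_\delta|^2$ is an even probability density with second moment $\int|\chi_\delta'|^2=\pi^2/4\delta^2$. A second order Taylor expansion in $\xi$ concludes the proof.
\end{proof}

\section{The energy model: bulk and boundary energies}

Let $0<|J|<4$ and $c=J/4=\cos Q$. We introduce the quadratic form
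\[
q(z_1,z_2,z_3)=\tfrac12(z_1^2+z_3^2)+2c^2z_2^2-2c\Delta_1z_2(z_1+z_3)+\Delta_2z_1z_3 .
\]
The saturation field is $B_{\rm sat}=2q(1,1,1)$. We set $\mu=B/B_{\rm sat}$, with $\mu=0$ whenever $B=0$, and
\begin{equation}\label{t}
\begin{split}
t(u_1,u_2,u_3)={}&\tfrac12|u_1^\perp-2cu_2^\perp+u_3^\perp|^2+q(u_1^z-\mu,u_2^z-\mu,u_3^z-\mu)\\
&+\tfrac12(1-|u_1|^2)+2c^2(1-|u_2|^2)+\tfrac12(1-|u_3|^2).
\end{split}
\end{equation}
For planar unit vectors and $B=0$ this is the square used in \cite{CS}. The squares of the components cancel, so $t$ is affine in each of its arguments, and $\sum_xt(s_x,s_{x+1},s_{x+2})$ is \eqref{model} up to a constant per site. Formula \eqref{t} also holds for operators, if the three arguments act on disjoint sets of sites.

\subsection{Classical and exact ground states}

\begin{proposition}\label{helices}
Let $0<|J|<4$ and $|B|<B_{\rm sat}$. Assume one of the following:
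\begin{itemize}
\item[(a)] $2\Delta_1^2-1<\Delta_2<1$;
\item[(b)] $\Delta_1=\Delta_2=1$, $B\ne0$ and $J\ne-2$.
\end{itemize}
Then $q\ge0$, and $u:\Z\to\Sp$ satisfies $t(u_x,u_{x+1},u_{x+2})=0$ for all $x$ if and only if it is a helix of height $\mu$.
\end{proposition}

\begin{proof}
In case (a) the form $q$ is positive definite, as one sees on the subspaces $\{z_1=z_3\}$ and $\R(1,0,-1)$, which are orthogonal for $q$. In case (b) we have $q=\frac12(z_1-2cz_2+z_3)^2$. Hence zero energy means that
\[
u_x=\mu e_z+v\cos Qx+v'\sin Qx,
\]
with $v,v'$ horizontal in case (a). We now impose $|u_x|^2=1$. Since $Q\ne\pi/2$, the sequences $1,\cos2Qx,\sin2Qx$ are linearly independent. In case (b) we have $Q\neq2\pi/3$, so they remain independent after adjoining $\cos Qx$ and $\sin Qx$; as $\mu\ne0$, the vectors $v,v'$ are again horizontal. In both cases the constraint reduces to $v\cdot v'=0$ and $|v|^2=|v'|^2=1-\mu^2$.
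\end{proof}

We denote by $t^0$ the density $t$ on the curve \eqref{curve}, with $B=0$. There
\begin{equation}\label{q0}
q=\tfrac12(z_2-z_1)^2+\tfrac12(z_3-z_2)^2-\cos2Q\,(z_2-z_1)(z_3-z_2),
\end{equation}
which is positive definite in the two differences. Thus $t^0$ vanishes on the helices of all heights. For $S=1/2$ the positivity in the next statement is due to Batista \cite{Ba}, and the kernel is larger than $V_++V_-$ (see \cite{BS}).

\begin{proposition}\label{kernel}
Let $Q\in(0,\pi)\setminus\{\pi/2\}$. For every $S$ we have $t^0(s_1,s_2,s_3)\ge0$, and on $n\ge2$ sites $V_+\cap V_-$ is spanned by the two states fully polarized along $\pm e_z$. If $S\ge1$ and $n\ge3$, then
\[
\ker\sum_{x=1}^{n-2}t^0(s_x,s_{x+1},s_{x+2})=V_++V_- .
\]
\end{proposition}

\begin{proof}
For three qubits a direct computation gives $t^0=2|p\rangle\langle p|+2|p'\rangle\langle p'|$, where
\[
p=|100\rangle-2c|010\rangle+|001\rangle,\qquad p'=|011\rangle-2c|101\rangle+|110\rangle .
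\]
For general $S$, the operator $t^0$ is the mean of these operators over the choices of one qubit per site. It is therefore nonnegative, and it annihilates $V_\pm$.

Let $d=2S$ and $\zeta=e^{iQ}$. We describe a vector by the amplitude $f(a)$, $a\in\{0,\dots,d\}^n$, of any qubit configuration with $a_x$ ones at the site $x$. The sectors $\sum_xa_x=m$ can be treated separately. In each of them $V_\pm$ is spanned by $\zeta^{\pm X(a)}$, where $X(a)=\sum_xxa_x$. If $0<m<nd$ then $X$ takes two consecutive values, so these two functions are independent. This identifies $V_+\cap V_-$ and gives $\dim(V_++V_-)=2nd$.

Let $n=3$. We regard $f$ as the linear form $\xi^a\mapsto f(a)$ on the space $\mathcal P_d$ of polynomials of degree at most $d$ in each of $\xi_1,\xi_2,\xi_3$. Then $f$ is in the kernel if and only if it annihilates $p_1\mathcal P_{d-1}+p_2\mathcal P_{d-1}$, where
\[
p_1=\xi_1-2c\xi_2+\xi_3,\qquad p_2=\xi_2\xi_3-2c\xi_1\xi_3+\xi_1\xi_2 .
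\]
Since $c\ne0$, both have degree exactly one in each variable. The irreducible polynomial $p_1$ therefore does not divide $p_2$, and the two summands intersect in $p_1p_2\mathcal P_{d-2}$. The kernel has dimension $(d+1)^3-2d^3+(d-1)^3=6d$, as required.

Assume now the claim for some $n\ge3$, with $d\ge2$. Let $f$ be in the kernel on $n+1$ sites, in a sector $0<m<(n+1)d$. Freezing the last or the first site we get
\[
f(a)=\sum_\pm A_\pm(a_{n+1})\,\zeta^{\pm X(a)}=\sum_\pm A'_\pm(a_1)\,\zeta^{\pm X(a)}.
\]
Call $(i,j)\in\{0,\dots,d\}^2$ \emph{good} if $0<m-i-j<(n-1)d$. For a good pair, independence on the $n-1$ middle sites gives $A'_\pm(i)=A_\pm(j)$. The good pairs are the points of a square lying on $(n-1)d-1\ge2$ consecutive antidiagonals, so they are connected by unit steps. Hence the common value is the same for all good pairs. Finally, for every $a$ in the sector, $(a_1,a_{n+1})$ is good or at unit distance from a good pair, so it shares a coordinate with a good pair. It follows that $f\in V_++V_-$.
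\end{proof}

\subsection{The boundary energy}

Let $h$ be a real function of $R+1$ vectors, affine in each of them. We assume that it is invariant under $O(2)$ and under reversal of the order of its arguments, and that it vanishes on some helix. We set
\[
h_x=h(s_x,\dots,s_{x+R}),\qquad H_n=\sum_{x=1}^nh_x,\qquad E_n=\min\operatorname{spec}H_n,\qquad E_0=0,
\]
so that $H_n$ acts on $n+R$ sites. For an interval $\Lambda$ of sites, $H_\Lambda$ is the sum of the terms supported in $\Lambda$. Clearly $E_{n+n'}\ge E_n+E_{n'}$, and product states give $E_{n+n'+R}\le E_n+E_{n'}+R\|h_1\|$ and $E_n\le0$. Therefore the \emph{bulk energy} $e$ and the \emph{boundary energy} $b$ satisfy
\[
e:=\lim_n\frac{E_n}n=\sup_n\frac{E_n}n\le0,\qquad0\le b:=\sup_{n\ge0}\,(en-E_n)<\infty .
\]

By a \emph{ground state} we mean a periodic state $\omega$ of the infinite chain whose mean energy per site has the minimal value $e$ (see \cite[Section 6.2]{BR}). This includes all thermodynamic limits of the zero temperature Gibbs states on rings. For every ground state,
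\begin{equation}\label{gs}
\omega(H_n-en)=0\qquad\text{if $n$ is a multiple of the period,}
\end{equation}
and the same holds for the translates of $H_n$.

If $\Lambda$ is contained in the chain, we can bound the terms to the left and to the right of $H_\Lambda$ by $E_{n'}\ge en'-b$. Since $e\le0$, this gives
\begin{equation}\label{local}
H_\Lambda\le H_n-en+2b .
\end{equation}
In particular $\omega(H_\Lambda)\le2b$ in every ground state. To estimate $b$, we call a state of a finite chain \emph{capped} if it is the product of a helical state on the last $R$ sites and of any state on the remaining ones.

\begin{lemma}\label{glue}
Given $\eta>0$, choose $n$ with $E_n\le en-b+\eta$, and let $\psi$ be a unit vector with $\psi(H_n)=E_n$. Then $b\le\eta-E_n$ and
\begin{equation}\label{end}
\psi(H_n-H_{n'})\le E_n-E_{n'}\le\eta\qquad\text{for all }n'\le n.
\end{equation}
If moreover $\varphi(H_{n'})\le E_n+\beta$ for some $n'\le n$ and some capped state $\varphi$ on $n'+R$ sites, then $b\le2(\beta+\eta)$.
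\end{lemma}

\begin{proof}
The first two claims follow from $e\le0$ and $E_{n'}\ge en'-b$. Reversing the order of $R$ consecutive spins of a helix has the same effect as a suitable reflection in $O(2)$. Applying to $\varphi$ the reversal of the whole chain and this reflection, we obtain a state with the same energy which begins with the helical state with which $\varphi$ ends. Identifying the two copies of these $R$ sites gives a state on $2n'+R$ sites with energy $2\varphi(H_{n'})$. Hence
\[
2en'-b\le E_{2n'}\le2(E_n+\beta)\le2en'-2b+2(\eta+\beta).\qedhere
\]
\end{proof}

\section{Renormalized energy and chiral long-range order}

Given a reference value $\kappa_*>0$, we measure the deviation from perfect chiral order by
\[
\mathcal E=\sup_\omega\ \sup_{|x-y|\ge2}\ |\omega(\kappa_x\kappa_y)-\kappa_*^2|,
\]
where $\omega$ ranges over all ground states.

\begin{theorem}\label{main}
The chain \eqref{model} has chiral long-range order in the following regimes.
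\begin{itemize}
\item[(i)] Fix $J,\Delta_1,\Delta_2,B$ as in Proposition \ref{helices}, and let $\kappa_*=(1-\mu^2)\sin Q$. Then $\mathcal E\to0$ as $S\to\infty$.
\item[(ii)] Fix $S\ge1$, $Q\in(0,\pi)\setminus\{\pi/2\}$ and an integer $r\ge3$ with $rQ\in2\pi\Z$. Fix $\alpha_1,\alpha_2\in\R$ with $\alpha:=\alpha_2-4\alpha_1\cos Q>0$. Let $B=0$ and $\kappa_*=\sin Q$. Then $\mathcal E\to0$ as $\e\to0^+$, uniformly for
\begin{equation}\label{cone}
|J-4\cos Q|+|\Delta_1-\cos Q-\alpha_1\e|+|\Delta_2-\cos2Q-\alpha_2\e|<\e^2.
\end{equation}
\item[(iii)] Statement (ii) also holds for $S=1/2$ if the term $-\lambda\sum_xs_x\cdot s_{x+r}$, with any fixed $\lambda>0$, is added to \eqref{model}.
\end{itemize}
\end{theorem}

\begin{corollary}\label{ssb}
In each of the three regimes, for $S$ large or $\e$ small, every ergodic ground state satisfies $|\omega(\kappa_0)|\ge(\kappa_*^2-\mathcal E)^{1/2}>0$, and both signs occur. The ground state energy per site of $H-D\sum_x\kappa_x$ is not differentiable at $D=0$.
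\end{corollary}

\begin{proof}
The translation invariant ground states form a nonempty closed face of the set of translation invariant states, so ergodic ones exist. In an ergodic state the Ces\`aro means of $\omega(\kappa_0\kappa_y)$ tend to $\omega(\kappa_0)^2$, see \cite[Section 4.3]{BR}. A reflection in $O(2)$ changes the sign of $\omega(\kappa_0)$. Using these two states as trial states, the perturbation lowers the energy per site by at least $|D|(\kappa_*^2-\mathcal E)^{1/2}$.
\end{proof}

\begin{remark}
For $\Delta_1=\Delta_2=\Delta$, condition (a) of Proposition \ref{helices} reads $-\frac12<\Delta<1$. The choice $Q=2\pi/3$, $r=3$, $\alpha_1=\alpha_2=1$ in (ii) covers $J=-2$, $\Delta=-\frac12+\e$. For these parameters one cannot take $\lambda=0$ in (iii). Indeed, for $S=1/2$ the operator $t$ is then minimal on the states of total spin $1/2$. The Majumdar--Ghosh products of singlets \cite{MG} are thus ground states, and they have no chiral order.
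\end{remark}

The next proposition is common to all three regimes. Let $k_1,\dots,k_M$ be commuting self-adjoint matrices. For an interval $I\subset\{1,\dots,M\}$ we define their average and their discrete Modica--Mortola energy by
\[
k_I=\frac1{|I|}\sum_{j\in I}k_j,\qquad\F_I=\sum_{j\in I}(k_j^2-1)^2+\sum_{j,j+1\in I}(k_{j+1}-k_j)^2 .
\]
The symbol $\one\{\cdot\}$ denotes a joint spectral projection of the $k_j$.

\begin{proposition}\label{search}
Let $\mathcal H$ be a self-adjoint matrix, $\ell$ an integer with $2\le2\ell\le M$, $\sigma>0$ and $\gamma,\eta\ge0$. Assume that
\begin{itemize}
\item[(H1)] $\|[k_I,[k_I,\mathcal H]]\|\le\gamma/|I|$ for every interval $I$;
\item[(H2)] $\sigma\F_I\le\mathcal H+\eta$ for every interval $I$ of length $2\ell$.
\end{itemize}
Then, with an absolute constant $C_0$,
\begin{equation}\label{global}
\sigma\,\one\{k_ik_j\le0\}\le16\Big(\mathcal H+\eta+C_0\frac\gamma\ell\Big)\qquad\text{for all }i,j.
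\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $M=2^{P+1}\ell$ with $P\geq0$, and let $I_P=\{1,\dots,M\}$. Fix $i$ and let $A=\{k_{I_P}\ge0,\ k_i\le0\}$. We claim that
\begin{equation}\label{claim}
\tfrac\sigma2\,\one_A\le\mathcal H+\eta+C_0\gamma/\ell .
\end{equation}

\noindent{\bf The bisection.} Let $\delta_p=\frac1{16}(\frac34)^p$ and $\tau_p=2(\delta_p+\dots+\delta_{P-1})$, so that $\tau_P=0$ and $\tau_0\le\frac12$. For $p=P-1,\dots,0$ we construct an interval $I_p\subset I_{p+1}$ of length $2^{p+1}\ell$. Split $I_{p+1}$ into four quarters, and measure the average of $k$ on each of them with error at most $\delta_p$. Call a quarter \emph{high} if its reading is at least $-\tau_{p+1}-\delta_p$. Call it \emph{low} if its reading is at most $\tau_{p+1}+\delta_p$ or if it contains $i$. Every quarter has at least one of these types. Hence, if both types occur, they both occur within some pair of adjacent quarters, and we let $I_p$ be the union of the leftmost such pair. Otherwise we let $I_p$ be the left half of $I_{p+1}$.

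Formally, let $y\in\R^{4P}$ be the list of the readings. The average $X_l$ measured at the $l$-th step depends only on $y_1,\dots,y_{l-1}$. If $\delta(l)$ is the error allowed at that step, we set
\[
\Gamma_y=\prod_{l=1}^{4P}\chi_{\delta(l)}(y_l-X_l).
\]
This is a real function of $k_1,\dots,k_M$. We integrate over the readings from the last to the first. By Lemma \ref{ims} and (H1), $\int\Gamma_y^2\,dy=1$ and
\begin{equation}\label{cost}
\int\Gamma_y\mathcal H\Gamma_y\,dy\le\mathcal H+\sum_{p\ge0}\frac{4\pi^2}{8\delta_p^2}\,\frac{\gamma}{2^p\ell}=:\mathcal H+C_0\frac\gamma\ell ,
\end{equation}
where the series is geometric with ratio $8/9$.

\medskip
\noindent{\bf The bisection finds a transition.} Fix a joint eigenvalue of the $k_j$ which belongs to $A$, and a list $y$ such that $\Gamma_y\ne0$ at this eigenvalue. All readings then have the prescribed accuracy. We show that, for every $p$, some half of $I_p$ has average at least $-\tau_p$, and some half of $I_p$ has average at most $\tau_p$ or contains $i$. For $p=P$ this follows from the definition of $A$. If it holds for $I_{p+1}$, then it also holds with quarters in place of halves, so both types occur. A high quarter has average at least $-\tau_{p+1}-2\delta_p=-\tau_p$. A low quarter has average at most $\tau_p$ or contains $i$. Thus the property passes to $I_p$.

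Since $k_i\le0$, the interval $I_0=I_0(y)$ contains an index where $k\ge-\frac12$ and an index where $k\le\frac12$. Either $|k_j|\le\frac12$ somewhere in $I_0$, or two consecutive values differ by more than $1$. In both cases $\F_{I_0}\ge\frac12$. By (H2) we get, for every $y$,
\[
\tfrac\sigma2\,\one_A\Gamma_y^2\le\sigma\,\Gamma_y\F_{I_0(y)}\Gamma_y\le\Gamma_y(\mathcal H+\eta)\Gamma_y .
\]
Integrating and using \eqref{cost} we obtain \eqref{claim}.

\medskip
\noindent{\bf Conclusion.} The set $\{k_ik_j\le0\}$ is covered by four sets like $A$, obtained by replacing $i$ with $j$ and $k$ with $-k$. This gives \eqref{global} with the constant $8$. For general $M$, cover $\{1,\dots,M\}$ by two intervals of length $2^{P+1}\ell$ having a common point $l$. Then use $\{k_ik_j\le0\}\subset\{k_ik_l\le0\}\cup\{k_lk_j\le0\}$.
\end{proof}

We shall apply the proposition with $\mathcal H=H_n-en$, for a long chain as in \eqref{gs}, and with uniformly bounded $k_j$. In this case
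\[
|k_ik_j-1|\le C\big(|k_i^2-1|+|k_j^2-1|+\one\{k_ik_j\le0\}\big).
\]
Hence (H2), \eqref{global} and \eqref{gs} give, in every ground state,
\begin{equation}\label{twopoint}
|\omega(k_ik_j)-1|\le C\Big(\sqrt{\frac\eta\sigma}+\frac\eta\sigma+\frac{\gamma}{\ell\sigma}\Big)\qquad\text{for all }i,j.
\end{equation}

\subsection{Large spin}

\begin{proof}[Proof of Theorem \ref{main} (i)]
We take $h=t$ and $R=2$. By \eqref{t}, $h_x\ge-3/S$. Let $\Phi$ be a continuous function of finitely many unit vectors which vanishes on the helices of height $\mu$. By Proposition \ref{helices} and the compactness of $(\Sp)^\Z$, for every $\theta>0$ there exist $w\ge2$ and $C_\theta>0$ such that
\begin{equation}\label{compact}
\Phi(u)\le\theta+C_\theta\sum_{|x|\le w}t(u_x,u_{x+1},u_{x+2}).
\end{equation}
In this proof $o(1)$ refers to $S\to\infty$ with $\theta$ fixed, and $C$ does not depend on $\theta$.

\medskip
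\noindent{\bf The boundary energy vanishes.} Let $\Phi$ be the distance of $(u_1,u_2)$ from the set of pairs of consecutive spins of helices of height $\mu$. Take $n$ and $\psi$ as in Lemma \ref{glue}, with $\eta=1/S$. If $n\le2w$, then $b\le(6w+1)/S$.

Otherwise let $n'=n-w$. We measure the last $2w+3$ spins by means of the resolution of the identity in \eqref{coherent}, and we prepare them in the coherent states given by the outcome $u$. By \eqref{coherent}, on average this multiplies each measured spin by $S/(S+1)$ in the expectation of every $h_x$. Thus at most $2w+3$ terms change, each by $O(1/S)$. By \eqref{end}, the mean classical energy of the last $2w+1$ terms is $o(1)$. By \eqref{compact}, the mean of $\Phi(u_{n'+1},u_{n'+2})$ is at most $\theta+o(1)$.

We now discard the sites beyond $n'+2$, and we replace $(u_{n'+1},u_{n'+2})$ by a nearest helical pair. The discarded terms are nonnegative, and the replacement changes two terms by at most $C\Phi$. For some outcome we obtain a capped state with energy at most $E_n+C\theta+o(1)$. By Lemma \ref{glue} and the arbitrariness of $\theta$, we conclude that $b\to0$.

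\medskip
\noindent{\bf Long-range order.} The operators $k_j=\kappa_{2j}/\kappa_*$ have disjoint supports, so they commute. Double commutators of fixed polynomials in the spins are $O(S^{-2})$. Hence (H1) holds with $\gamma=C/S^2$. We apply \eqref{compact} to the classical function $\F_{\{0,1\}}$. By Lemma \ref{classical}, translation invariance and \eqref{local},
\[
\F_{\{j,j+1\}}\le\theta+o(1)+C_\theta(H_n-en+2b),
\]
provided the chain extends far enough on both sides. This is (H2) with $\ell=1$, $\sigma=1/C_\theta$ and $\eta/\sigma=\theta+o(1)$. Since $\theta$ is arbitrary, \eqref{twopoint} shows that $\omega(\kappa_{2i}\kappa_{2j})\to\kappa_*^2$, uniformly in $i,j,\omega$.

Finally, \eqref{compact} and Lemma \ref{classical} applied to $(\kappa_0-\kappa_1)^2$, together with $\omega(H_\Lambda)\le2b$, give $\omega((\kappa_x-\kappa_{x+1})^2)\to0$ uniformly. The Cauchy--Schwarz inequality then extends the conclusion to all bonds.
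\end{proof}

\subsection{Fixed spin}

From now on $S,Q,r,\alpha_1,\alpha_2$ are fixed and $c=\cos Q$. We also fix $\lambda>0$ in case (iii), and set $\lambda=0$ in case (ii). Constants depend only on these data, $\e$ is small, and $o(1)$ refers to $\e\to0$. We take $R=r$ and
\[
g_x=\frac1{r-1}\sum_{y=x}^{x+r-2}t^0(s_y,s_{y+1},s_{y+2})+\lambda(1-s_x\cdot s_{x+r})\ge0 .
\]
The density $h_x$ is defined by the same formula with the density $t$ of the parameters \eqref{cone}, minus a constant $O(\e^2)$ chosen so that $h$ vanishes on the helices of height $0$. Thus
\begin{equation}\label{pert}
h_x=g_x+\e v_x+O(\e^2),
\end{equation}
where $v_x$ is the mean, over the same $y$, of $-2c\alpha_1s^z_{y+1}(s^z_y+s^z_{y+2})+\alpha_2s^z_ys^z_{y+2}$.

A \emph{block of $K$ cells} is an interval $\Lambda$ of $rK$ sites. We write $G_\Lambda$ for the sum of the $g_x$ supported in $\Lambda$. For $a\in\Z/r\Z$ we let $m_a=m_a(\Lambda)$ be the mean of $s_x$ over the sites $x\equiv a$ of $\Lambda$. These means will play the role of the large spins. We shall find that a transition costs at least $\sqrt\e/C$, so the main task is to prove that $b=o(\sqrt\e)$. We begin with two a priori estimates.

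\begin{lemma}\label{move}
Let $\Lambda$ be a block of $K\ge4$ cells.
\begin{itemize}
\item[(a)] Let $U$ be a product of at most four exchanges of sites of $\Lambda$ which are congruent modulo $r$. For every state $\rho$ and every observable $O$,
\[
|\rho(U^*OU)-\rho(O)|\le C\|O\|\big(K\rho(G_\Lambda)\big)^{1/2}.
\]
\item[(b)] If $O\ge0$ acts on at most four sites of $\Lambda$ and annihilates all helical states, then $O\le C\|O\|KG_\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T_{xy}$ exchange the sites $x$ and $y$. We have $T_{x,x+r}=1$ on $\ker g_x$. In case (ii) this follows from Proposition \ref{kernel}, because helices have period $r$. In case (iii) it follows from $\lambda>0$. Hence $(1-T_{x,x+r})^2\le Cg_x$. The operator $U$ is a product of at most $8K$ exchanges $T_{x,x+r}$, each occurring at most eight times. The triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{U}
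\|(1-U)\psi\|^2\le CK\,\psi(G_\Lambda),
\end{equation}
and (a) follows.

Let $\Lambda_0$ consist of the first four cells. We claim that $\ker G_{\Lambda_0}=V_++V_-$. In case (ii) this is Proposition \ref{kernel}. In case (iii), a vector of the kernel is symmetric in the four qubits of each residue class. It is thus a vector of a spin-$2$ chain of $r$ sites, and it is annihilated by the terms $t^0$ of that chain. Proposition \ref{kernel} with $S=2$ gives the claim.

To prove (b), write $O=U^*O'U$, with $U$ as in (a) and $O'$ supported in $\Lambda_0$. Helical states are invariant under $U$, so $O'$ annihilates them, and $O'\le C\|O\|G_{\Lambda_0}$. We conclude by \eqref{U}, since
\[
\|O^{1/2}\psi\|\le\|(O')^{1/2}\psi\|+\|O\|^{1/2}\|(1-U)\psi\|.\qedhere
\]
\end{proof}

Since $t^0$ is affine in each argument, averaging (b) over triples of sites gives
\begin{equation}\label{meanfield}
t^0(m_a,m_{a+1},m_{a+2})\le CKG_\Lambda .
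\end{equation}
We set $N=\lceil\e^{-1/3}\rceil$.

\begin{lemma}\label{coercive}
If $\Lambda$ is a block of $K$ cells and $K$ is a multiple of $N$, then
\[
H_\Lambda\ge\tfrac12G_\Lambda+\alpha\e K\sum_a(m_a^z)^2-C\e^{4/3}K .
\]
\end{lemma}

\begin{proof}
Let first $K=N$. By \eqref{t}, \eqref{q0}, \eqref{meanfield} and $|m_a|^2\le1+C/N$,
\[
\sum_a(m_a^z-m_{a+1}^z)^2\le CNG_\Lambda+C/N .
\]
The operators $m_a^z$ commute, so it follows that
\[
\sum_a\big(-4c\alpha_1m_a^zm_{a+1}^z+\alpha_2m_a^zm_{a+2}^z\big)\ge\alpha\sum_a(m_a^z)^2-CNG_\Lambda-C/N .
\]
In any state $\rho$, Lemma \ref{move}(a) allows us to replace each product of two spins in $v_x$ by the product of the corresponding means, with an error $C(N\rho(G_\Lambda))^{1/2}$. Writing $G=\rho(G_\Lambda)$, we get from \eqref{pert}
\[
\rho(H_\Lambda)\ge G+\alpha\e N\sum_a\rho\big((m_a^z)^2\big)-C\e N^2G-C\e N^{3/2}G^{1/2}-C\e .
\]
Here $\e N^2\to0$ and $C\e N^{3/2}G^{1/2}\le G/4+C'\e$, which proves the claim for $K=N$. In general we add the estimates for the sub-blocks of $N$ cells, use $h_x\ge g_x-C\e$ for the terms across their endpoints, and use the convexity of the square.
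\end{proof}

\begin{proposition}\label{boundary}
We have $b\le C\e^{8/15}$.
\end{proposition}

\begin{proof}
Let $W=\lceil\e^{-4/15}\rceil$. The quantities $\e N$, $\e W^3/N$ and $W^{-2}$ are all $O(\e^{8/15})$. Take $n$ and $\psi$ as in Lemma \ref{glue}, with $\eta=\e^2$. If $n\le rN$, then $b\le\eta-E_n\le C\e N$. We may thus assume that $n>rN$. By \eqref{end} and \eqref{pert},
\begin{equation}\label{crude}
\sum_{x>n-rN}\psi(g_x)\le C\e N .
\end{equation}
Let $\Lambda$ consist of the last $N$ cells of the chain. By \eqref{end} and Lemma \ref{coercive},
\begin{equation}\label{fine}
\psi(G_\Lambda)\le C\e,\qquad\psi\big(m_a^z(\Lambda)^2\big)\le C/N .
\end{equation}
Hence there is a block $\Lambda'\subset\Lambda$ of $W$ cells with $\psi(G_{\Lambda'})\le C\e W/N$. We call its last two sites the \emph{tail}, and we denote the rest of $\Lambda'$ by $Y$. Let $n'$ be such that $H_{n'}$ ends at the last site of $Y$, and let $n''=n'-|Y|\ge n-rN$. Then $H_{n'}$ is the sum of $H_{n''}$, which acts to the left of $Y$, of $r$ terms which cross the left end of $Y$, and of $H_Y$. We construct a capped state for $H_{n'}$ in two steps.

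\medskip
\noindent{\bf Selection of a chirality.} Let $x_0,x_0+1$ be the sites of the tail, and let $P_0$ project on its two fully polarized states. By Lemma \ref{move}(a) and \eqref{fine}, $\psi(s^z_{x_0}s^z_{x_0+1})=o(1)$. Since $s^z_{x_0}s^z_{x_0+1}\ge2P_0-1$, we get $\psi(1-P_0)\ge\frac13$. Let $\Pi_\pm$ project on the orthogonal complement of $V_\pm$ in the space of the tail. By Proposition \ref{kernel}, $1-P_0\le C(\Pi_++\Pi_-)$. Replacing $\psi$ by its complex conjugate if necessary, we may assume that $\|\Pi_-\psi\|\ge1/C$.

Let $P$ project on the space $V_+$ of $Y$. The formula for the square of the total spin gives
\[
1-P\le\frac{S}{2|Y|}\sum_{x\ne y\in Y}(1-\tilde s_x\cdot\tilde s_y).
\]
Each operator $(1-\tilde s_x\cdot\tilde s_y)\Pi_-\ge0$ acts on four sites. Its first factor annihilates the helical states of chirality $+$, and its second factor those of chirality $-$. By Lemma \ref{move}(b),
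\begin{equation}\label{leak}
\|(1-P)\Pi_-\psi\|^2\le CW^2\psi(G_{\Lambda'})\le C\e W^3/N .
\end{equation}
In particular $\|P\Pi_-\psi\|\ge1/C$, and we set $\varphi=P\Pi_-\psi/\|P\Pi_-\psi\|$.

Since $h_x\ge-C\e$, we have $E_{n''}\le\psi(H_{n''})\le E_n+C\e N$, while $E_n\le E_{n''}+\eta$ by \eqref{end}. The projection $P\Pi_-$ commutes with $H_{n''}-E_{n''}\ge0$. Therefore
\[
\varphi(H_{n''})\le E_{n''}+C\,\psi(H_{n''}-E_{n''})\le E_n+C\e N .
\]
A crossing term $g_x$ commutes with $\Pi_-$, so that
\[
\|g_x^{1/2}P\Pi_-\psi\|\le\|g_x^{1/2}\psi\|+C\|(1-P)\Pi_-\psi\| .
\]
With \eqref{crude} and \eqref{leak} we arrive at
\begin{equation}\label{outside}
\varphi(H_{n'}-H_Y)\le E_n+C\e^{8/15}.
\end{equation}

\medskip
\noindent{\bf Selection of a direction.} We work in the frame of the spins $\tilde s_y$. Choose weights $w_y$, $y\in Y$, equal to $1$ on the first $r$ sites, equal to $0$ on the last $r$ sites, and affine in between. For $u\in\Sp$ set
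\[
A_u=\prod_{y\in Y}w_y^{\,S(1-u\cdot\tilde s_y)},\qquad0^0=1 .
\]
This operator projects each of the last $r$ sites on $|u\rangle$. Hence $A_u\varphi$, if nonzero, defines a capped state of the chain which ends with $Y$. Consider the mixture
\[
\rho=\frac1Z\int_{\Sp}A_u|\varphi\rangle\langle\varphi|A_u\,du ,
\]
where $du$ is the uniform probability measure and $Z$ normalizes $\rho$.

The operator $\int A_u^2\,du$ is rotation invariant, and it acts on the set $Y'$ obtained by removing the first $r$ sites from $Y$. By Schur's lemma it is a scalar on the maximal spin subspace of $Y'$, and $\varphi$ has maximal spin on $Y'$. Thus $\rho$ and $\varphi$ agree on all observables supported outside $Y'$. In particular \eqref{outside} holds for $\rho$.

It remains to estimate $\rho(H_Y)$. Let $\mathcal D=\sum_{y,y+1\in Y}(1-\tilde s_y\cdot\tilde s_{y+1})$. Since each $g_x$ annihilates $V_+$, we have $H_Y\le C\mathcal D+C\e W$. Let $d=2S|Y|$ be the number of qubits in $Y$. For $0\le j\le d$ let $|j\rangle$ be the normalized symmetric vector with $j$ qubits down, and let $A=A_{e_z}$. Both $\int A_u^2\,du$ and $\int A_u\mathcal DA_u\,du$ are rotation invariant, hence scalar on $V_+$. Taking traces on $V_+$ we find
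\[
Z=\frac1{d+1}\sum_j\|A|j\rangle\|^2\ge\frac1{d+1},\qquad\rho(\mathcal D)\le\sum_j\langle j|A\mathcal DA|j\rangle .
\]
The operator $A$ multiplies a qubit configuration by the product of the weights of its down qubits. If $T$ exchanges a qubit at $y$ with one at $y+1$, it follows that for $0<j<d$
\[
\langle j|A(1-T)A|j\rangle=(w_y-w_{y+1})^2\binom dj^{-1}\mathsf e_{j-1},
\]
while the terms $j=0$ and $j=d$ vanish. Here $\mathsf e_{j-1}$ is the elementary symmetric polynomial of degree $j-1$ in the squared weights of the other $d-2$ qubits. The mean of these squares tends to $1/3$, so Maclaurin's inequality gives $\mathsf e_{j-1}\le\binom{d-2}{j-1}2^{1-j}$. Therefore
\[
\sum_j\langle j|A(1-T)A|j\rangle\le\frac C{W^2}\sum_j\frac{j\,2^{1-j}}{d-1}\le\frac C{W^3}.
\]
Summing over $y$ we obtain $\rho(\mathcal D)\le CW^{-2}$.

We have shown that $\rho(H_{n'})\le E_n+C\e^{8/15}$. One of the capped states in the mixture satisfies the same bound, and Lemma \ref{glue} concludes the proof.
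\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii) and (iii)]
Let $L=N\lceil\e^{-1/6}\rceil$, which is of order $\e^{-1/2}$. We partition $\Z$ into consecutive blocks $\Lambda_j$ of $L$ cells, and we define the commuting order parameters
\[
k_j=\frac{m_0(\Lambda_j)\wedge m_1(\Lambda_j)}{\sin Q}.
\]

\noindent{\bf Verification of (H1).} A term $h_x$ meets at most two blocks. The commutator $[k_j,h_x]$ is a sum of boundedly many products of a component of a mean spin with an operator of norm $O(1/L)$ acting on the support of $h_x$. Commuting either factor with $k_{j'}$ gains another factor $1/L$. Thus $\|[k_{j'},[k_j,h_x]]\|\le CL^{-2}$, and this double commutator vanishes unless both blocks meet the support of $h_x$. At most $CL|I|$ terms contribute to $[k_I,[k_I,H_n]]$. Hence (H1) holds with $\gamma=C/L\le C\sqrt\e$.

\medskip
\noindent{\bf Verification of (H2).} For vectors of the closed unit ball, set $k=u_0\wedge u_1/\sin Q$ and $k'=u_0'\wedge u_1'/\sin Q$. We claim that
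\begin{equation}\label{MM}
(k^2-1)^2+(k-k')^2\le C\Big(t^0(u_0,u_1,u_2)+\sum_{a=0}^2(u_a^z)^2+\sum_{a=0}^1(1-u_a\cdot u_a')\Big).
\end{equation}
The bound on $k-k'$ follows from $|u_a-u_a'|^2\le2(1-u_a\cdot u_a')$. Let $\vartheta^2=t^0+\sum_a(u_a^z)^2$, which is bounded. By \eqref{t},
\[
|u_a^\perp|^2=1+O(\vartheta^2),\qquad u_2^\perp=2cu_1^\perp-u_0^\perp+O(\vartheta).
\]
Squaring the second relation and using $c\ne0$ we get $u_0^\perp\cdot u_1^\perp=c+O(\vartheta)$. Hence $(u_0\wedge u_1)^2=\sin^2Q+O(\vartheta)$, which proves \eqref{MM}.

By Lemma \ref{classical}, inequality \eqref{MM} holds up to $o(1)$ for the mean spins of two adjacent blocks. The first and the last term on its right-hand side are then at most $CLG_{\Lambda_j\cup\Lambda_{j+1}}$, by \eqref{meanfield} and Lemma \ref{move}(b). Let $|I|=2\ell$ and $\Lambda_I=\bigcup_{j\in I}\Lambda_j$. Summing over pairs of adjacent blocks, taken in both orders, we obtain
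\[
\F_I\le CLG_{\Lambda_I}+C\sum_{j\in I}\sum_am_a^z(\Lambda_j)^2+\ell\,o(1).
\]
On the other hand, Lemma \ref{coercive} in each block, together with $h_x\ge g_x-C\e$ between the blocks, gives
\begin{equation}\label{blocks}
H_{\Lambda_I}\ge\tfrac12G_{\Lambda_I}+\alpha\e L\sum_{j\in I}\sum_am_a^z(\Lambda_j)^2-C\ell\e^{5/6}.
\end{equation}
By \eqref{local} we conclude that
\[
\F_I\le C\e^{-1/2}(H_n-en+2b)+\ell\,o(1),
\]
with $C$ independent of $\ell$. By Proposition \ref{boundary}, $b=o(\sqrt\e)$. Thus (H2) holds with $\sigma=\sqrt\e/C$ and $\eta/\sigma=\ell\,o(1)$, and we have $\gamma/(\ell\sigma)\le C/\ell$. Letting first $\e\to0$ and then $\ell\to\infty$ in \eqref{twopoint}, we find
\begin{equation}\label{kk}
\omega(k_ik_j)\to1\qquad\text{uniformly in }i,j,\omega .
\end{equation}

\medskip
\noindent{\bf Return to the bonds.} By \eqref{blocks} and $\omega(H_\Lambda)\le2b$, we have $L\,\omega(G_\Lambda)=o(1)$ whenever $\Lambda$ is a union of boundedly many consecutive blocks. Let $|x-y|\ge2$. Choose two distinct blocks $\Lambda_i$ and $\Lambda_j$ which contain none of $x,x+1,y,y+1$, and which lie within a bounded number of blocks from $x$ and from $y$, respectively. We exchange $x,x+1$ with congruent sites of $\Lambda_i$, and then $y,y+1$ with congruent sites of $\Lambda_j$. Applying Lemma \ref{move}(a) twice and averaging over the new sites, we get
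\[
\omega(\kappa_x\kappa_y)=\omega\big((m_x\wedge m_{x+1})(\Lambda_i)\,(m_y\wedge m_{y+1})(\Lambda_j)\big)+o(1),
\]
where the indices of the means are read modulo $r$. For classical vectors,
\[
u_0\wedge u_1-u_1\wedge u_2=(u_0-2cu_1+u_2)\wedge u_1 ,
\]
and on the unit ball the square of this quantity is at most $2t^0$. By Lemma \ref{classical} and \eqref{meanfield}, in every block and for every $a$,
\[
\omega\big((m_a\wedge m_{a+1}-m_{a+1}\wedge m_{a+2})^2\big)=o(1).
\]
The Cauchy--Schwarz inequality now gives $\omega(\kappa_x\kappa_y)=\sin^2Q\ \omega(k_ik_j)+o(1)$, and the theorem follows from \eqref{kk}.
\end{proof}

\begin{remark}
Inequality \eqref{global} also bounds from below the energy of a quantum chirality transition, the counterpart of the quantity computed in \cite{CS}. Fix $\theta$ small in case (i), and $\ell$ large in cases (ii) and (iii). Then $\eta+C_0\gamma/\ell\le\sigma/32$ for $S$ large or $\e$ small. Since $en\ge E_n$, every state supported in $\{k_ik_j\le0\}$, with $i,j$ away from the ends of the chain, has energy at least $E_n+\sigma/32$. A transition therefore costs at least $1/C$ in case (i), and at least $\sqrt\e/C$ in the other two cases, uniformly in $|i-j|$ and in the length of the chain.
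\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} C.~D. Batista, Canted spiral: an exact ground state of XXZ zigzag spin ladders, \emph{Phys. Rev. B} 80 (2009), 180406.

\bibitem{BS} C.~D. Batista and R.~D. Somma, Condensation of anyons in frustrated quantum magnets, \emph{Phys. Rev. Lett.} 109 (2012), 227203.

\bibitem{BCS} M. Biskup, L. Chayes and S. Starr, Quantum spin systems at positive temperature, \emph{Comm. Math. Phys.} 269 (2007), 611--657.

\bibitem{BKU} C. Borgs, R. Koteck\'y and D. Ueltschi, Low temperature phase diagrams for quantum perturbations of classical spin systems, \emph{Comm. Math. Phys.} 181 (1996), 409--446.

\bibitem{BR} O. Bratteli and D.~W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics}, vols. 1 and 2, second edition, Springer, 1987 and 1997.

\bibitem{CFO} M. Cicalese, M. Forster and G. Orlando, Variational analysis of a two-dimensional frustrated spin system: emergence and rigidity of chirality transitions, \emph{SIAM J. Math. Anal.} 51 (2019), 4848--4893.

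\bibitem{CRegS} M. Cicalese, D. Reggiani and F. Solombrino, From discrete to continuum in the helical XY-model: emergence of chirality transitions in the $S^1$ to $S^2$ limit, arXiv:2412.15994.

\bibitem{CRS} M. Cicalese, M. Ruf and F. Solombrino, Chirality transitions in frustrated $S^2$-valued spin systems, \emph{Math. Models Methods Appl. Sci.} 26 (2016), 1481--1529.

\bibitem{CS} M. Cicalese and F. Solombrino, Frustrated ferromagnetic spin chains: a variational approach to chirality transitions, \emph{J. Nonlinear Sci.} 25 (2015), 291--313.

\bibitem{DFF} N. Datta, R. Fern\'andez and J. Fr\"ohlich, Low-temperature phase diagrams of quantum lattice systems. I, \emph{J. Stat. Phys.} 84 (1996), 455--534.

\bibitem{FL} J. Fr\"ohlich and E.~H. Lieb, Phase transitions in anisotropic lattice spin systems, \emph{Comm. Math. Phys.} 60 (1978), 233--267.

\bibitem{FSO} S. Furukawa, M. Sato and S. Onoda, Chiral order and electromagnetic dynamics in one-dimensional multiferroic cuprates, \emph{Phys. Rev. Lett.} 105 (2010), 257205.

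\bibitem{HKK} T. Hikihara, M. Kaburagi and H. Kawamura, Ground-state phase diagrams of frustrated spin-$S$ XXZ chains: chiral ordered phases, \emph{Phys. Rev. B} 63 (2001), 174430.

\bibitem{HL} P. Horsch and W. von der Linden, Spin-correlations and low lying excited states of the spin-1/2 Heisenberg antiferromagnet on a square lattice, \emph{Z. Phys. B} 72 (1988), 181--193.

\bibitem{KKH} M. Kaburagi, H. Kawamura and T. Hikihara, Spin and chiral orderings of frustrated quantum spin chains, \emph{J. Phys. Soc. Jpn.} 68 (1999), 3185.

\bibitem{K} A.~K. Kolezhuk, Quantum chiral phases in frustrated easy-plane spin chains, \emph{Phys. Rev. B} 62 (2000), R6057.

\bibitem{KV} A. Kolezhuk and T. Vekua, Field-induced chiral phase in isotropic frustrated spin chains, \emph{Phys. Rev. B} 72 (2005), 094424.

\bibitem{KT} T. Koma and H. Tasaki, Symmetry breaking and finite-size effects in quantum many-body systems, \emph{J. Stat. Phys.} 76 (1994), 745--803.

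\bibitem{L} E.~H. Lieb, The classical limit of quantum spin systems, \emph{Comm. Math. Phys.} 31 (1973), 327--340.

\bibitem{Luo} Q. Luo, S. Hu, J. Zhao, S. Eggert and X. Wang, Nontrivial criticality and weakly first-order transitions in the frustrated spin-1 chain with single-ion anisotropy, arXiv:2611.34145.

\bibitem{MG} C.~K. Majumdar and D.~K. Ghosh, On next-nearest-neighbor interaction in linear chain. I, \emph{J. Math. Phys.} 10 (1969), 1388--1398.

\bibitem{NGE} A.~A. Nersesyan, A.~O. Gogolin and F.~H.~L. Essler, Incommensurate spin correlations in spin-1/2 frustrated two-leg Heisenberg ladders, \emph{Phys. Rev. Lett.} 81 (1998), 910.

\bibitem{PSCP} S. Pal, P. Sharma, H.~J. Changlani and S. Pujari, Colorful points in the XY regime of XXZ quantum magnets, arXiv:2012.05930.

\bibitem{Si} B. Simon, Semiclassical analysis of low lying eigenvalues. I, \emph{Ann. Inst. H. Poincar\'e Sect. A} 38 (1983), 295--308.

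\bibitem{YL} C. Yin and A. Lucas, Robust symmetry breaking in gapless quantum magnets, arXiv:2603.13212.

\end{thebibliography}

\end{document}
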